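\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ser}[1]{#1\langle\langle X\rangle\rangle}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{pr}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\title{A pumping theorem for noncommutative algebraic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the support of a noncommutative algebraic series in characteristic zero contains infinitely many words of some family $u_0w_1^nu_1w_2^nu_2$ if and only if the series fails to be a polynomial on matrices of some size. This applies to every real algebraic series with nonnegative coefficients and infinite support, whatever the signs in its defining equations. In particular, the complement of an unambiguous context-free language is either finite or contains a whole family of this form. The proof combines linear recurrences over a skew field with the invariant theory of matrices.
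\end{abstract}
\maketitle

\section{Introduction}

The pumping lemma of Y.~Bar-Hillel, M.~Perles and E.~Shamir \cite{BPS61}, published in 1961, implies that every infinite context-free language contains a set
\begin{equation}\label{family}
\{u_0w_1^nu_1w_2^nu_2 \mid n\ge 0\},\qquad w_1w_2\neq\varepsilon,
\end{equation}
where $\varepsilon$ is the empty word. Context-free languages are the supports of the series defined by proper algebraic systems with nonnegative coefficients \cite{CS63}. Once negative coefficients are allowed, different derivations of one word can cancel, and the usual proof breaks down.

For rational series this difficulty was overcome by G.~Jacob \cite{Jac80}, whose pumping theorem holds over any field. J.~Berstel and C.~Reutenauer \cite{BR82} obtained a version for recognizable tree series, but it does not control cancellation between trees with the same yield. To our knowledge, the pumping problem for algebraic series has remained open even for the basic example that requires a subtraction, the complement of an unambiguous context-free language. The characteristic series of such a complement is algebraic, although the language need not be context-free \cite{HU66}.

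We settle this case, and we determine the obstruction in general. Let us say that a language is \emph{pumpable} if it has infinite intersection with a set of the form \eqref{family}. A language is \emph{bounded} if it is contained in $w_1^*\cdots w_p^*$ for some words $w_1,\ldots,w_p$.

\begin{thm}[Theorem \ref{main}]
For an algebraic series $g$ over a field of characteristic zero, the following conditions are equivalent.
\begin{enumerate}
\item The support of $g$ is pumpable.
\item The support of $g$ contains an infinite bounded language.
\item For some $l\ge1$, infinitely many homogeneous components of $g$ are not polynomial identities of $l\times l$ matrices.
\end{enumerate}
They hold whenever $g$ has nonnegative real coefficients and infinite support.
\end{thm}

For languages, we obtain the whole family \eqref{family}.

\begin{thm}[see Theorem \ref{languages}]
Let $L_1\subset L_2$ be unambiguous context-free languages. If $L_2\setminus L_1$ is infinite, then it contains a set of the form \eqref{family}. In particular, this is true of every infinite complement of an unambiguous context-free language.
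\end{thm}

The closest earlier results concern particular complements. J.-M.~Autebert, P.~Flajolet and J.~Gabarr\'o \cite{AFG87} showed that an infinite word is ultimately periodic if the complement of its set of prefixes is an unambiguous context-free language. Flajolet \cite{Fla87} treated complements with lacunary generating functions, and N.~Rampersad \cite{Ram07} treated the binary overlap-free words and the factors of the Thue--Morse word. These proofs rest on the transcendence of a commutative generating function. Our theorem needs no such information. It applies, for instance, to every subshift without periodic points, of any entropy (Corollary \ref{nil}).

Evaluation at matrices, and the obstruction coming from polynomial identities, were discussed by V.~Makarov \cite{Mak22} in connection with the equivalence problem for unambiguous grammars. We do not solve that problem, nor do we decide whether condition (3) can fail for an algebraic series with infinite support and coefficients of both signs (Remark \ref{limits}).

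Section \ref{prelim} collects what we need on series, matrix evaluations and Malcev--Neumann series. The main theorem is proved in Section \ref{results} and applied to languages in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic and rational series}
Throughout, $k$ is a field of characteristic zero and $X$ is a finite alphabet. We write $X^*$ for the set of words and $|v|$ for the length of $v\in X^*$. An element of $\ser{k}$ is a formal sum $f=\sum_{v\in X^*}(f,v)v$. Its \emph{support} is $\supp f=\{v\mid (f,v)\neq0\}$, and its homogeneous component of degree $j$ is $\sum_{|v|=j}(f,v)v$.

\begin{dfn}
Let $Y=\{Y_1,\ldots,Y_n\}$ be new letters. A system
$$Y_i=p_i(X,Y),\qquad p_i\in k\langle X\cup Y\rangle,\quad 1\le i\le n,$$
is \emph{proper} if none of the words $\varepsilon,Y_1,\ldots,Y_n$ lies in the support of any $p_i$. Such a system has a unique solution $(y_1,\ldots,y_n)$ in series without constant term. A series is \emph{algebraic} if it differs by a constant from a component of such a solution.
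\end{dfn}

Algebraic series are closed under linear combinations and under reversal of words. The characteristic series of an unambiguous context-free language is algebraic. For these facts see \cite{CS63} and \cite[Chapter IV]{SS78}.

We use two classical results on rational series. The first, due to Sch\"utzenberger and Fliess, may serve as their definition.

\begin{thm}[Chapter 1 of \cite{BR11}]\label{hankel}
A series $f\in\ser{k}$ is rational if and only if the series $\sum_{u}(f,uv)u$, for $v\in X^*$, span a finite-dimensional space.
\end{thm}

\begin{thm}[\cite{Jac80}; Chapter 3 of \cite{BR11}]\label{jacob}
If $f$ is rational and has infinite support, then there are words $u_0,w,u_1$ with $w\neq\varepsilon$ such that $(f,u_0w^iu_1)\neq0$ for infinitely many $i$.
\end{thm}

\subsection{Evaluation at matrices}
For a tuple $U=(U_x)_{x\in X}\in M_m(k)^X$ and a word $v=x_1\cdots x_j$, put $U_v=U_{x_1}\cdots U_{x_j}$. With a central variable $t$ we define
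$$f(tU)=\sum_{v\in X^*}(f,v)t^{|v|}U_v\in M_m(k[[t]]).$$
The letters $Z$ and $H$ will denote tuples of \emph{generic} $m\times m$ matrices, whose entries are independent commuting variables. Then $f(Z)$ is a matrix over $k[[Z]]$, and $f(tU+H)$ is a matrix over $k[[t]][[H]]$. We call the coefficients of the monomials in $H$ in the entries of $f(tU+H)$ the \emph{Taylor coefficients of $f$ along $U$}. They belong to $k[[t]]$.

The point of the next lemma is that $h$ does not depend on $r$.

\begin{lm}\label{uniform}
Let $(y_1,\ldots,y_n)$ solve a proper system, and let $V\in M_l(k)^X$. There is a nonzero $h\in k[t]$ such that, for every $r\ge1$, all Taylor coefficients of the $y_i$ along $V^{\oplus r}$ are integral over $k[t,1/h]$. In particular, the entries of the $y_i(tV)$ are algebraic over $k(t)$.
\end{lm}

\begin{proof}
The $nl^2$ entries of the $y_i(tV)$ satisfy the $nl^2$ scalar equations $Y_i-p_i(tV,Y)=0$. Let $\mathcal{J}$ be the Jacobian matrix of these equations at this solution. By properness, $\mathcal{J}$ is the identity modulo $t$. Hence the field generated over $k(t)$ by these entries has no nonzero derivation over $k(t)$, so it is a finite extension.

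Let $B\subset k[[t]]$ be the $k[t]$-algebra generated by these entries and $(\det\mathcal{J})^{-1}$. It has finitely many generators, all algebraic over $k(t)$. So there is $h\neq0$ such that every element of $B$ is integral over $k[t,1/h]$.

Put $U=V^{\oplus r}$. The Jacobian $\mathcal{J}_U$ of the equations for $U$ acts on $n$-tuples of $lr\times lr$ matrices. Since $y_i(tU)=y_i(tV)^{\oplus r}$, it acts as $\mathcal{J}$ in each of the $r^2$ block positions. Thus it is invertible over $B$. Let $y^{(e)}$ be the part of $(y_i(tU+H))_i$ of degree $e$ in $H$. For $e\ge1$, the equations express $\mathcal{J}_Uy^{(e)}$ as a polynomial in $tU,H,y^{(0)},\ldots,y^{(e-1)}$. By induction, all Taylor coefficients lie in $B$.
\end{proof}

We will test invariant polynomials on the following special tuples. Let $w=x_1\cdots x_l$ be a primitive word and $\lambda\in k$. Take the oriented cycle $1\to2\to\cdots\to l\to1$ and label its edges by $x_1,\ldots,x_l$. Give the last edge the weight $\lambda$ and the other edges the weight $1$. Let $C(w,\lambda)_x$ be the weighted adjacency matrix of the edges labelled $x$. A tuple is \emph{cyclic} if it is a direct sum of tuples $C(w,\lambda)$ and a zero tuple.

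\begin{lm}\label{cyclic}
Let $\Phi\neq0$ be a polynomial function on $M_m(k)^X$ which is invariant under simultaneous conjugation and homogeneous of degree $j$, where $1\le j\le m$. Then $\Phi(U)\neq0$ for some cyclic tuple $U$.
\end{lm}

\begin{proof}
The algebra of invariants is generated by traces of words \cite{Pro76}. So $\Phi$ is a polynomial $\Psi$ in the functions $T_{w,a}=\tr(Z_w^a)$, where $a\ge1$ and $w$ runs through representatives of the primitive words up to rotation. We may assume that $\Psi$ is homogeneous of weight $j$, where $T_{w,a}$ has weight $a|w|$.

Introduce one grading for each $w$, in which $T_{w,a}$ has degree $a$ and $T_{w',a}$ has degree $0$ for $w'\neq w$. Choose a nonzero multihomogeneous component $\Psi_0$ of $\Psi$, of multidegree $(n_w)$. Since $\sum_wn_w|w|=j\le m$, we can form the cyclic tuple
$$U=\bigoplus_w\bigoplus_{i=1}^{n_w}C(w,\lambda_{w,i})\oplus0\in M_m(k)^X.$$
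By primitivity, $T_{w,a}(U)=\sum_i\lambda_{w,i}^a$. Therefore $\Psi_0(U)$ is the component of $\Phi(U)$ of multidegree $(n_w)$ in the parameters $\lambda_{w,i}$. Only the $T_{w,a}$ with $a\le n_w$ occur in $\Psi_0$, and the corresponding power sums are algebraically independent. Hence $\Phi(U)$ is a nonzero polynomial in the $\lambda_{w,i}$.
\end{proof}

\subsection{Malcev--Neumann series}
Let $\Gamma$ be the free group on $X$, and let $\deg\colon\Gamma\to\Z$ be the homomorphism sending every letter to $1$. Order $\Gamma$ first by degree and then by any bi-invariant total order. The formal sums $\sum_{\gamma\in\Gamma}a_\gamma\gamma$ with $a_\gamma\in k$ and well-ordered support form a skew field $\M$ \cite{Neu49}. It contains $\ser{k}$.

For $a\in\M$, let $\ord a$ be the least degree in the support of $a$, with $\ord0=\infty$. This is a valuation. For a rational number $s$, the \emph{part of degree $s$} of $a$ is the sum of its terms of degree $s$; it is zero if $s\notin\Z$. Let $\D\subset\M$ be the skew subfield generated by $k$ and $X$.

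The next lemma goes back to Fliess \cite{Fli70}. We include a proof by finite rank commutators, which is the easy half of the rationality criterion of Duchamp and Reutenauer \cite{DR97}. See also \cite[Lemma 3.3]{Miy21}, where quotients of a series are read off from commutators in the same way.

\begin{lm}\label{fliess}
Every element of $\D\cap\ser{k}$ is a rational series.
\end{lm}

\begin{proof}
For $x\in X$, let $\pi_x\colon\M\to\M$ keep only those terms whose reduced word ends with the letter $x$ (with exponent $+1$). Let $L_a$ be left multiplication by $a$. The elements $a$ for which all the $k$-linear maps $[\pi_x,L_a]$ have finite rank form a $k$-subalgebra of $\M$. It is closed under inverses, because
$$[\pi_x,L_a^{-1}]=-L_a^{-1}[\pi_x,L_a]L_a^{-1}.$$
It contains every $z\in X$, since the reduced words of $\gamma$ and $z\gamma$ have the same last letter unless $\gamma\in\{1,z^{-1}\}$. Thus it contains $\D$.

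For $a\in\D\cap\ser{k}$ and $v\in X^*$ we have $\pi_x(v^{-1})=0$, and so
$$\sum_{x\in X}[\pi_x,L_a](v^{-1})=\sum_{x\in X}\pi_x(av^{-1})=\sum_{u\neq\varepsilon}(a,uv)u.$$
As $v$ varies, these series stay in a finite-dimensional space. Theorem \ref{hankel} now applies.
\end{proof}

\section{Main results}\label{results}

This section is devoted to the following theorem.

\begin{thm}\label{main}
For an algebraic series $g\in\ser{k}$, the following conditions are equivalent.
\begin{enumerate}
\item $\supp g$ is pumpable.
\item $\supp g$ contains an infinite bounded language.
\item For some $l\ge1$, infinitely many homogeneous components of $g$ are not polynomial identities of $M_l(k)$.
\end{enumerate}
They hold whenever $g$ has nonnegative real coefficients and infinite support.
\end{thm}

The three conditions are unaffected by extending $k$ or changing the constant term of $g$. We therefore assume that $k$ is algebraically closed and that $g=y_1$, where $(y_1,\ldots,y_n)$ solves a proper system.

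The substance is the implication from (3) to (1). If $\supp g$ is not pumpable, we first show that $g$ is a rational function on matrices of each size, and then that this function has no denominator. We begin by extracting a rational series from a linear recurrence over $\M$.

\begin{lm}\label{edge}
Let $q_1,q_2,\ldots\in\ser{k}$ be such that infinitely many $q_e$ are nonzero and $\ord q_e\to\infty$. Suppose that $\sum_{i=0}^rc_iq_{e+i}=0$ for all large $e$, where $c_0,\ldots,c_r\in\M$ are not all zero. Then there are rational numbers $\sigma>0$ and $\mu$, and an integer $e_1$, with the following properties.
\begin{enumerate}
\item $\ord q_e\ge\sigma e+\mu$ for all $e\ge e_1$.
\item If $\bar q_e$ is the part of degree $\sigma e+\mu$ of $q_e$, then $\bar q=\sum_{e\ge e_1}\bar q_e$ is a rational series with infinite support.
\end{enumerate}
\end{lm}

\begin{proof}
Take $r$ minimal. Then $r\ge1$ and $c_0,c_r\neq0$, so for some $e_0\ge r$ we can write
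$$q_e=\sum_{i=1}^rd_iq_{e-i}\quad(e>e_0),\qquad d_i\in\M,\ d_r\neq0.$$
Put
$$\sigma=\min_{1\le i\le r}\frac{\ord d_i}{i},\qquad\nu_e=\ord q_e-\sigma e,\qquad\mu_e=\min(\nu_{e-r+1},\ldots,\nu_e).$$
For $e\ge e_0$ the number $\mu_e$ is finite, as otherwise the sequence would be eventually zero. The recurrence gives $\nu_{e+1}\ge\mu_e$. Hence $(\mu_e)_{e\ge e_0}$ is a nondecreasing sequence in $\frac1{r!}\Z$.

We claim that it is bounded. Suppose not, so that $\nu_e\to\infty$. The columns $C_e=(q_{e-r+1},\ldots,q_e)^T$, for $e\ge e_0$, span $\M^r$ as a right vector space, because a nonzero row annihilating them all would give a shorter recurrence. So there is a finite sum with $\sum_jC_{n_j}a_j=(0,\ldots,0,1)^T$, where $n_j\ge e_0$ and $a_j\in\M$. Put $s_e=\sum_jq_{e+n_j}a_j$. Then
$$s_{1-r}=\cdots=s_{-1}=0,\qquad s_0=1,\qquad s_e=\sum_{i=1}^rd_is_{e-i}\quad(e\ge1).$$
By induction $\ord s_e\ge\sigma e$, and our supposition gives $\ord s_e-\sigma e\to\infty$. Let $\bar d_i$ and $\bar s_e$ be the parts of $d_i$ and $s_e$ of degrees $\sigma i$ and $\sigma e$. Only finitely many $\bar s_e$ are nonzero, and
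$$\Bigl(1-\sum_{i=1}^r\bar d_it^i\Bigr)\Bigl(\sum_{e\ge0}\bar s_et^e\Bigr)=1$$
in $\M[t]$. This is impossible, since some $\bar d_i$ is nonzero. The claim follows.

Thus $\mu_e$ equals a constant $\mu$ for all $e\ge e_1$, for some $e_1\ge e_0$. This proves (1) and shows that infinitely many $\bar q_e$ are nonzero. As $\ord q_e\to\infty$, we must have $\sigma>0$. So $\bar q$ is a well-defined series with infinite support.

Taking parts of degree $\sigma e+\mu$ in the recurrence, we get $\bar q_e=\sum_i\bar d_i\bar q_{e-i}$ for $e\ge e_1+r$. Each $\bar q_e$ is a polynomial and hence lies in $\D$. Expanding the coefficients in a basis of $\M$ as a right $\D$-space, we obtain a nontrivial relation
\begin{equation}\label{relation}
\sum_{i=0}^{\rho}b_i\bar q_{e+i}=0\quad(e\ge e_1),\qquad b_i\in\D.
\end{equation}
Choose it with $\rho$ minimal, and put $b=\sum_ib_i$. If $b=0$, then \eqref{relation} says that $\sum_{i<\rho}(b_0+\cdots+b_i)\bar q_{e+i}$ does not depend on $e\ge e_1$. Its order tends to infinity, so it is zero, contrary to minimality. Hence $b\neq0$.

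Summing \eqref{relation} over $e\ge e_1$, with convergence in the valuation $\ord$, gives
$$b\bar q=\sum_{i=0}^{\rho}b_i\sum_{e_1\le e<e_1+i}\bar q_e\in\D.$$
So $\bar q\in\D$, and $\bar q$ is rational by Lemma \ref{fliess}.
\end{proof}

We apply this to the poles of series whose coefficients are rational functions of $t$.

\begin{dfn}
A series $q\in\ser{k(t)}$ is \emph{admissible} if it is an entry of a column $\xi$ satisfying $J\xi=\beta$, where the square matrix $J$ and the column $\beta$ have entries in $\ser{k}[t]$, and the coefficient $J_0$ of the empty word in $J$ satisfies $\det J_0\neq0$ in $k[t]$.
\end{dfn}

By induction on $|v|$, every coefficient $(q,v)$ of an admissible series lies in $k[t,1/\det J_0]$. So all these coefficients have their poles in one finite subset of $k\cup\{\infty\}$.

\begin{pr}\label{poles}
Let $q$ be admissible and $t_0\in k\cup\{\infty\}$. Suppose that the orders of the poles of the functions $(q,v)$ at $t_0$ are unbounded. Then there are words $u_0,w,u_1$ with $w\neq\varepsilon$, and rational numbers $a>0$ and $b$, such that for infinitely many $i$ the function $(q,u_0w^iu_1)$ has a pole of order exactly $ai+b$ at $t_0$.
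\end{pr}

\begin{proof}
Admissibility is preserved by translations of $t$ and by $t\mapsto1/t$, so we may assume $t_0=0$. Expand each $(q,v)$ as a Laurent series and write
$$q=\sum_{e\in\Z}q_et^{-e},\qquad q_e\in\ser{k}.$$
Each word occurs in only finitely many $q_e$ with $e>0$, so $\ord q_e\to\infty$ as $e\to+\infty$. By hypothesis, infinitely many of these $q_e$ are nonzero. Expanding all entries of $\xi$ in this way, we regard $J\xi=\beta$ as an equation in the left $\M[t]$-module of formal sums $\sum_{e\in\Z}a_et^{-e}$ with $a_e\in\M$.

The rows of $J$ are left linearly independent over $\M[t]$. Indeed, suppose that $\eta J=0$ for a row $\eta\neq0$, and let $\bar\eta$ be its nonzero part of least degree with respect to $\deg\colon\Gamma\to\Z$. Then $\bar\eta J_0=0$, so $\bar\eta\det J_0=0$, which is absurd.

Since $\M[t]$ is a left Ore domain, the rows of $J$ together with any further row are left dependent. Take as the further row the unit row $\alpha$ with $\alpha\xi=q$. We get $c\alpha=\eta J$ for some nonzero $c=\sum_ic_it^i\in\M[t]$ and some row $\eta$ over $\M[t]$. Hence $cq=\eta\beta\in\M[t]$. Comparing coefficients of $t^{-e}$, we find $\sum_ic_iq_{e+i}=0$ for all $e\ge1$.

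Let $\sigma,\mu,\bar q$ be given by Lemma \ref{edge}. If $v\in\supp\bar q$, then $|v|=\sigma e+\mu$ for some $e\ge e_1$ with $(q_e,v)\neq0$. For $e'>e$ we have $\ord q_{e'}>|v|$. So $(q,v)$ has a pole of order exactly $(|v|-\mu)/\sigma$. It remains to apply Theorem \ref{jacob} to $\bar q$.
\end{proof}

Admissible series arise when we cut each word in two and evaluate only the second piece at matrices. For $U\in M_m(k)^X$ and $f\in\ser{k}$, define
$$\partial_Uf=\sum_{v\in X^*}\Bigl(\sum_{u\neq\varepsilon}(f,vu)t^{|u|}U_u\Bigr)v\ \in M_m(\ser{k[[t]]}).$$
This is a form of the difference-differential operator of free function theory \cite{KV14}. Working over a skew field on one side of the cut is an idea used by Harju and Karhum\"aki for multitape automata \cite{HK91}.

\begin{lm}\label{linear}
For each $U\in M_m(k)^X$ there are $\theta_1=1,\theta_2,\ldots,\theta_s\in k((t))$, linearly independent over $k(t)$, such that every entry of $\partial_Ug$ has the form $\sum_j\theta_jq^{(j)}$ with all $q^{(j)}$ admissible.
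\end{lm}

\begin{proof}
Let $K\subset k((t))$ be the field generated over $k(t)$ by the entries of the $y_i(tU)$. It is a finite extension by Lemma \ref{uniform}. Let $\theta_1=1,\ldots,\theta_s$ be a basis. Checking on words, we see that
$$\partial_Ux=tU_x\quad(x\in X),\qquad\partial_U(ff')=f\,\partial_Uf'+(\partial_Uf)\,f'(tU).$$
Apply $\partial_U$ to the equations $y_i=p_i(X,y)$. A monomial $z_1\cdots z_r$, whose factors are letters of $X$ or series $y_j$, contributes
$$\sum_{\nu=1}^rz_1\cdots z_{\nu-1}\,(\partial_Uz_\nu)\,(z_{\nu+1}\cdots z_r)(tU).$$
Hence the column $\xi$ of all entries of all the $\partial_Uy_i$ satisfies an equation $(1-E)\xi=\beta$. The entries of $E$ and $\beta$ are finite sums of products of an element of $K$ and an element of $\ser{k}$.

If $z_\nu$ is one of the $y_j$, then $r\ge2$ by properness. So either the left factor above has no constant term, or the right factor is divisible by $t$. Therefore the coefficient of the empty word in $1-E$ is the identity modulo $t$, and it is invertible over $K$. In particular, all coefficients of $\xi$ lie in $K$.

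Now write this equation in the basis $(\theta_j)$ and multiply by a common denominator in $k[t]$. The resulting system shows that the coordinates of $\xi$ are admissible.
\end{proof}

We use Proposition \ref{poles} twice, first with the adjacency matrices of an automaton and then with generic matrices.

\begin{lm}\label{powers}
Suppose that $\supp g$ is not pumpable. Let $u,w$ be words with $w\neq\varepsilon$. Then, for all large $i$, the word $w^iu$ is not a suffix and $uw^i$ is not a prefix of any word in $\supp g$. Moreover, $\supp g$ has finite intersection with every set $u_0w_1^*u_1\cdots w_p^*u_p$.
\end{lm}

\begin{proof}
Take a graph consisting of a cycle labelled $w$ through an initial vertex, and a path labelled $u$ from that vertex to a final vertex. Let $U$ be its tuple of adjacency matrices. The entry $q$ of $\partial_Ug$ corresponding to these two vertices has coefficients
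$$(q,v)=\sum_{i\ge0,\ w^iu\neq\varepsilon}(g,vw^iu)\,t^{|w^iu|}.$$
Since $\supp g$ is not pumpable, each of them is a polynomial in $t$. So $q=q^{(1)}$ in Lemma \ref{linear}, and $q$ is admissible.

Suppose that the degrees of these polynomials are unbounded. Proposition \ref{poles} with $t_0=\infty$ gives words $u_0,z,u_1$ with $z\neq\varepsilon$, and rational numbers $a>0$ and $b$, such that for infinitely many $j$ the number $aj+b$ is a nonnegative integer and
$$u_0z^ju_1w^{aj+b}u\in\supp g.$$
Choose an integer $N\ge1$ with $Na\in\Z$. Infinitely many of these $j$ lie in one residue class modulo $N$; let $j_0$ be the least of them. Then
$$u_0z^{j_0}\,(z^N)^n\,u_1\,(w^{Na})^n\,w^{aj_0+b}u\in\supp g$$
for infinitely many $n$, a contradiction. This proves the statement on suffixes. The statement on prefixes follows by reversal.

For the last assertion, we may assume that all $w_i$ are nonempty. The statement on prefixes bounds the exponent of $w_1$. For each of its finitely many values we absorb that power of $w_1$, together with $u_1$, into $u_0$, and use induction on $p$.
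\end{proof}

\begin{pr}\label{rational}
Suppose that $\supp g$ is not pumpable. Then, for generic matrices $Z$ of any size $m$, the entries of $g(Z)$ are rational functions of the entries of $Z$.
\end{pr}

\begin{proof}
First let $U\in M_m(k)^X$, and let $q^{(j)}$ be one of the admissible series in Lemma \ref{linear}. Suppose that its coefficients have poles of unbounded order at some point. By Proposition \ref{poles} there are words $u_0,w,u_1$ with $w\neq\varepsilon$ and $(q^{(j)},u_0w^iu_1)\neq0$ for infinitely many $i$. For these $i$ we have $(\partial_Ug,u_0w^iu_1)\neq0$, so $u_0w^i$ is a prefix of a word in $\supp g$. This contradicts Lemma \ref{powers}.

So the coefficients of each $q^{(j)}$ have poles of bounded order in a fixed finite set. Consequently, the constant $1$ and the entries of all the matrices $Q_v=(\partial_Ug,v)$ span a finite-dimensional $k$-subspace of $k[[t]]$. The identity
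$$Q_v=t\sum_{x\in X}U_x\bigl((g,vx)I+Q_{vx}\bigr)$$
shows that this subspace is invariant under $\phi\mapsto(\phi-\phi(0))/t$. Hence the coefficients of each entry of $Q_\varepsilon=g(tU)$ satisfy a linear recurrence over $k$.

Apply this with $k$ replaced by an algebraic closure of $k(Z)$ and with $U=Z$. Let $\phi=\sum_j\phi_j$ be an entry of $g(Z)$, where $\phi_j\in k[Z]$ is homogeneous of degree $j$. We get a nontrivial recurrence $\sum_{i=0}^rc_i\phi_{j-i}=0$ for all large $j$. By linear algebra we may take $c_i\in k[Z]$. Passing to homogeneous components, we may also assume that each $c_i$ is zero or homogeneous of degree $i+e$, for a fixed integer $e$. Then $c=\sum_ic_i$ is nonzero and $c\phi$ is a polynomial.
\end{proof}

\begin{pr}\label{polynomial}
Suppose that $\supp g$ is not pumpable. Then $g(tV)$ is a polynomial in $t$ for every $l$ and every $V\in M_l(k)^X$.
\end{pr}

\begin{proof}
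Suppose that $g(tV)$ is not a polynomial. Let $h$ be given by Lemma \ref{uniform}, and choose $r\ge1$ with $m=lr\ge\deg h$. For generic $m\times m$ matrices $Z$, let $\Delta\in k[Z]$ be the least common denominator of the entries of $g(Z)$, which exists by Proposition \ref{rational}. Thus $P=\Delta\,g(Z)$ is a polynomial matrix.

A rational function which belongs to the completed local ring at a point is regular at that point, by faithful flatness of completion. So $\Delta(0)\neq0$, and we normalize $\Delta(0)=1$. Since $g(SZS^{-1})=Sg(Z)S^{-1}$ for $S\in GL_m(k)$, conjugation multiplies $\Delta$ by a scalar. The normalization then shows that $\Delta$ is invariant.

For any $U\in M_m(k)^X$ we have
\begin{equation}\label{taylor}
\Delta(tU+H)\,g(tU+H)=P(tU+H).
\end{equation}
As $\Delta(tU)$ is a nonzero polynomial, the Taylor coefficients of $g$ along $U$ are rational functions of $t$. We need the following observation.
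\begin{quote}
$(*)$ If $\Delta(t_0U)=0$, then some Taylor coefficient of $g$ along $U$ has a pole at $t_0$.
\end{quote}
Indeed, otherwise we could set $t=t_0$ in \eqref{taylor}. Then $\Delta(t_0U+H)$ would divide every entry of $P(t_0U+H)$ in $k[[H]]$. All entries of $P/\Delta$ would be regular at $t_0U$, so their least common denominator would not vanish there.

Take first $U=V^{\oplus r}$, and put $\delta(t)=\Delta(tU)$. This polynomial is not constant, because $g(tV)$ is not a polynomial. The Taylor coefficients along $U$ are rational and integral over $k[t,1/h]$, so they belong to $k[t,1/h]$. By $(*)$, every root of $\delta$ is a root of $h$. Let $t_1,\ldots,t_s$ be the distinct roots of $\delta$, with multiplicities $m_1,\ldots,m_s$. Then $1\le s\le m$, and
$$\frac{\delta'(t)}{\delta(t)}=\sum_{i=1}^s\frac{m_i}{t-t_i}.$$
In characteristic zero this is a nonzero rational function whose numerator has degree less than $s$. So $\delta'$ vanishes at $0$ to order less than $s$. It follows that $\Delta$ has a nonzero homogeneous component of some degree $j$ with $1\le j\le m$.

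By Lemma \ref{cyclic}, there is a cyclic tuple $U'$ for which $\Delta(tU')$ is not constant. By $(*)$, some Taylor coefficient of $g$ along $U'$ is not a polynomial. Suppose that it belongs to a monomial of degree $e$ in $H$. A word contributes to this coefficient only if it labels a path consisting of $e$ arbitrary labelled steps and $e+1$ possibly empty paths in the graph of $U'$. This graph is a disjoint union of cycles and isolated vertices. So the contributing words lie in a finite union of sets $u_0w_1^*u_1\cdots w_p^*u_p$. By Lemma \ref{powers}, only finitely many of them belong to $\supp g$. The coefficient is therefore a polynomial, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Assume (2). Using $w^*=\{\varepsilon\}\cup w^*w$, we find nonempty words $w_1,\ldots,w_p$ such that $\supp g$ has infinite intersection with $w_1^*w_1\cdots w_p^*w_p$. Take a path labelled $w_1\cdots w_p$. At the start of its $i$th segment, attach a cycle labelled $w_i$ whose weight is a new indeterminate $\lambda_i$. For the resulting tuple $V$ over $k(\lambda_1,\ldots,\lambda_p)$, one entry of $g(tV)$ equals
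$$\sum_{n_1,\ldots,n_p\ge0}(g,w_1^{n_1+1}\cdots w_p^{n_p+1})\,\lambda_1^{n_1}\cdots\lambda_p^{n_p}\,t^{\sum_i(n_i+1)|w_i|}.$$
This is not a polynomial in $t$. Since $k$ is infinite, the identities of $M_l(k)$ hold over every extension field, and (3) follows.

If (1) fails, apply Proposition \ref{polynomial} over an algebraic closure of $k(Z)$ to a generic tuple $V=Z$ of size $l$. All but finitely many homogeneous components of $g$ vanish at $Z$. As $l$ is arbitrary, (3) fails.

Finally, if $g$ has nonnegative real coefficients, then each nonzero homogeneous component is positive at the scalar point $(1,\ldots,1)$. So if the support is infinite, (3) holds with $l=1$.
\end{proof}

\begin{rem}
Positivity is not the only way to check (3). A nonzero polynomial with at most $s$ monomials is not an identity of $M_l(k)$ for a suitable $l=O(1+\log s)$ \cite{AJMR17}. Hence $\supp g$ is pumpable whenever there is $s$ such that, for infinitely many lengths, it contains between $1$ and $s$ words of that length.
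\end{rem}

\begin{rem}\label{limits}
We do not know whether an algebraic series with infinite support can violate (3). For such a series, almost all homogeneous components would be identities of matrices of each given size. Our proof does not cover positive characteristic. Also, the theorem produces one pumping family; it does not say that every long word of the support can be pumped.
\end{rem}

\section{Complements of unambiguous languages}\label{applications}

For context-free languages, Parikh's theorem lets us pass from infinitely many exponents to all exponents.

\begin{thm}\label{languages}
Let $L_1,L_2\subset X^*$ be unambiguous context-free languages which have different numbers of words of length $j$ for infinitely many $j$. Then $L_1\setminus L_2$ or $L_2\setminus L_1$ contains a set of the form \eqref{family}. In particular, if $L_1\subset L_2$ and $L_2\setminus L_1$ is infinite, then $L_2\setminus L_1$ contains such a set.
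\end{thm}

\begin{proof}
The difference $g$ of the two characteristic series is algebraic over $\mathbb{Q}$, and it satisfies condition (3) of Theorem \ref{main} with $l=1$. After exchanging $L_1$ and $L_2$ if necessary, we obtain words with $w_1w_2\neq\varepsilon$ such that
$$N=\{n\ge0\mid u_0w_1^nu_1w_2^nu_2\in L_2\setminus L_1\}$$
is infinite.

Let $\varphi$ be the morphism sending five new letters $a_1,\ldots,a_5$ to $u_0,w_1,u_1,w_2,u_2$. For $\nu=1,2$, the language $\varphi^{-1}(L_\nu)\cap a_1a_2^*a_3a_4^*a_5$ is context-free. By Parikh's theorem, the set $\{(i,j)\mid u_0w_1^iu_1w_2^ju_2\in L_\nu\}$ is semilinear. Semilinear sets are closed under Boolean operations and projections (see \cite[Chapter 5]{Gin66}). So $N$ is ultimately periodic, and it contains a progression $\{b+an\mid n\ge0\}$ with $a\ge1$. The words $u_0w_1^b$, $w_1^a$, $u_1$, $w_2^a$, $w_2^bu_2$ give the required set.
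\end{proof}

Take $L_2=X^*$, and let $L_1$ be the complement of the set of prefixes of an infinite word. A family \eqref{family} of prefixes forces the word to be ultimately periodic, so we recover the theorem of \cite{AFG87} quoted in the introduction. The next consequence also covers languages of exponential growth.

\begin{cor}\label{nil}
Let $L$ be an infinite language such that, for each nonempty word $w$, only finitely many powers of $w$ occur as factors of words in $L$. Then $L$ is not the support of an algebraic series with nonnegative real coefficients, and $X^*\setminus L$ is not an unambiguous context-free language. This applies to
\begin{enumerate}
\item the language of a nonempty subshift without periodic points;
\item any infinite set of words avoiding a fixed pattern;
\item the set of geodesic words of an infinite finitely generated torsion group.
\end{enumerate}
\end{cor}

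\begin{proof}
Such a language is not pumpable, so Theorems \ref{main} and \ref{languages} apply. In (1), arbitrarily high powers of one word would give a periodic point. In (2), the word $w^r$ is an instance of every pattern of length $r$. In (3), factors of geodesic words are geodesic, while some positive power of $w$ represents the identity.
\end{proof}

We also get a positive answer to Kurosh's problem for algebras whose leading words form an unambiguous context-free language.

\begin{cor}
Let $A=F\langle X\rangle/I$ be an infinite-dimensional algebra over an arbitrary field $F$. Suppose that the leading words of the nonzero elements of $I$, for a degree-lexicographic order, form an unambiguous context-free language. Then the image in $A$ of some word is transcendental over $F$.
\end{cor}

\begin{proof}
The remaining words form a basis of $A$, and their set is closed under taking factors. By Theorem \ref{languages}, it contains all powers of some nonempty word.
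\end{proof}

\begin{rem}
Two pumped factors are needed in Theorem \ref{languages}, since $\{a^nb^n\mid n\ge0\}$ is the complement of a deterministic context-free language.

Unambiguity cannot be relaxed to ambiguity at most two. The language $\{aba^2b\cdots a^nb\mid n\ge1\}$ is the intersection of two deterministic context-free languages, which compare alternate pairs of consecutive blocks. So its complement is a union of two deterministic context-free languages. The language itself is not pumpable: a pumped factor cannot contain $b$, because the blocks of a word have distinct lengths, and the number of letters $b$ determines the word.
\end{rem}

\end{document}
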